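# The minimax rates of finite partial monitoring without observability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor log² n, all possible growth rates of the minimax regret in Rustichini's model of finite partial monitoring. No observability is assumed, and the adversary may be adaptive. Every nontrivial game has regret $\tilde\Theta(n^p)$ for a rational $p$. The exponents above 1/2 are exactly $2^k/(2^{k+1}-1)$, $k\ge1$. The exponents in $[2/5,1/2]$ form an explicit nowhere dense set, and every rational in $[0,2/5]$ occurs. The same list classifies stochastic combinatorial partial monitoring games with finitely many moves and piecewise affine mean rewards.

## 1. Introduction

### 1.1 The model

A finite game consists of finite sets $A,\Omega,\Sigma$ of actions, outcomes and signals, a loss $L:A\times\Omega\to[0,1]$, and signal laws $S(\cdot\mid a,\omega)$ on $\Sigma$.

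In round $t$ the learner chooses a distribution $\pi_t$ as a function of its past actions and signals, and draws $a_t\sim\pi_t$. Simultaneously the adversary, who knows the whole past, chooses $\omega_t$. The learner suffers $L(a_t,\omega_t)$ and sees only $\sigma_t\sim S(\cdot\mid a_t,\omega_t)$.

The *flag* of a distribution $q$ on $\Omega$ is the vector $Sq$ with entries $(Sq)_{a\sigma}=\sum_\omega q_\omega S(\sigma\mid a,\omega)$. It contains everything that can be learned about $q$. Let $F$ be the polytope of flags, extend $L$ bilinearly, and put

$$V(\pi,f)=\max_{q:\,Sq=f}L(\pi,q),\qquad v(f)=\min_\pi V(\pi,f),\qquad \Delta(\pi,f)=V(\pi,f)-v(f).$$

The minimax regret for Rustichini's benchmark [1] is

$$R_n=\inf_{\text{learner}}\ \sup_{\text{adversary}}\ \mathbb E\Big[\sum_{t=1}^nL(a_t,\omega_t)-n\,v(\bar f_n)\Big],$$

where $\bar f_n$ is the flag of the empirical distribution of $\omega_1,\dots,\omega_n$. When flags determine outcome distributions, this is the ordinary regret.

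We also use three variants. In each, the adversary chooses flags $f_t\in F$, the signal has law $(f_t)_{a_t,\cdot}$, and the regret is $\mathbb E[\sum_tV(\pi_t,f_t)-n\,v(\frac1n\sum_tf_t)]$. The minimax values are:

- $R_n^{\rm st}$, if $f_t$ is constant (the stochastic setting);
- $R_n^{\rm ob}$, if the sequence is fixed in advance (the setting of [8]);
- $R_n^{\rm ad}$, if $f_t$ may depend on the past.

A game is *trivial* if some $\pi$ has $\Delta(\pi,\cdot)\equiv0$. It has *fixed support* if, for each $a$, the support of $S(\cdot\mid a,\omega)$ does not depend on $\omega$.

### 1.2 Previous results

The central question of partial monitoring is which rates of learning a feedback structure can produce.

For the ordinary regret, the rates of finite games are $0$, $n^{1/2}$, $n^{2/3}$ and $n$. This is the classification of Bartók, Foster, Pál, Rakhlin and Szepesvári [2], completed by Lattimore and Szepesvári [3]. Kirschner, Lattimore and Krause [4] obtained the same list for stochastic games with finitely many actions, linear rewards and linear feedback. For nonlinear rewards under global observability, Lin et al. [5] and Chaudhuri and Tewari [6] proved $\tilde O(n^{2/3})$ upper bounds.

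Rustichini [1] showed that his benchmark can be attained asymptotically in every finite game. Lugosi, Mannor and Stoltz [7] proved a bound $\tilde O(n^{4/5})$. Kwon and Perchet [9] proved $O(n^{2/3})$, which is optimal for the worst game.

The strongest game-dependent result is due to Lattimore [8]. He proved that $\limsup_n\log R_n^{\rm ob}/\log n$ is determined by an information ratio and is attained by stochastic adversaries. He also constructed a finite game with exponent $4/7$, so the classical list fails for Rustichini's regret. To my knowledge, no classification was known, and neither was the rationality of the exponent.

### 1.3 The classification

Binary expansions are taken to terminate whenever possible. Call a rational $r\in(0,1)$ *admissible* if every fractional part $\{2^kr\}$, $k\ge0$, whose binary expansion contains at least two 1s is at least $r$. This is a finite test. Define

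$$\mathcal E=\Big\{\frac{2^k}{2^{k+1}-1}:k\ge1\Big\}\ \cup\ \Big\{\frac12\Big\}\ \cup\ \Big\{\frac2{5-r}:r\text{ admissible}\Big\}\ \cup\ \Big(\mathbb Q\cap\Big[0,\frac25\Big]\Big).$$

**Theorem 1.**

1. A trivial game has $R_n=0$. For every other finite game there are $p\in\mathcal E$ and $c,C>0$ such that
$$c\,n^p\le R_n\le C\,n^p\log^2n\qquad(n\ge2).$$
The same holds, with the same $p$, for $R_n^{\rm st}$, $R_n^{\rm ob}$ and $R_n^{\rm ad}$.
2. Every $p\in\mathcal E$ is the exponent of a nontrivial finite game with deterministic signals taking at most two values.
3. The exponents of nontrivial games with fixed support are exactly $0$, $1/2$ and $2^k/(2^{k+1}-1)$ for $k\ge1$.

In decreasing order, $\mathcal E$ begins

$$\frac23,\ \frac47,\ \frac8{15},\ \frac{16}{31},\ \dots\ \to\ \frac12,\qquad \frac8{17},\ \frac{16}{35},\ \frac{32}{71},\ \dots\ \to\ \frac49.$$

Thus no finite game has exponent $3/5$ or $5/11$, while $3/7$, $1/3$ and $1/100$ all occur.

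The part of $\mathcal E$ above $2/5$ is nowhere dense. Indeed, every subinterval of $(0,1)$ contains a dyadic interval of numbers beginning $0.u0^N11$, where $u$ is a binary word and $2^{-N}<0.u$. None of these numbers is admissible.

The proof has four steps.

1. A function $D(\gamma)$ determines the regret (Sections 2–4).
2. Its decay exponent is the maximum of a finite set in which every nonzero element has the form $(1+y+z)/2$, with $y,z$ in the set (Section 5).
3. Every such maximum comes from a game (Section 6).
4. These maxima can be listed (Section 7).

Section 8 completes the proof and treats the model of [5, 6].

**Sources of ideas.** The function $D$ is a variant of the information ratio of [8], written in the offset Hellinger form of [10]. Step 1 sharpens the theorem of [8] and extends it to adaptive adversaries. The algorithm uses exploration by optimisation [11], together with the idea from [12] of cancelling deviations by a negative regret term. Step 2 is in the spirit of the link between tropical semidefinite programs and stochastic games [13]. The operation $(1+y+z)/2$ also generates the fusible numbers [14], although here cycles and $|y-z|\ge1$ are allowed.

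All constants, including those implicit in $\asymp$, depend only on the game.

## 2. Polyhedral structure

**Lemma 2.** Both $R_n$ and $R_n^{\rm ob}$ lie between $R_n^{\rm st}$ and $R_n^{\rm ad}$.

*Proof.* This is clear for $R_n^{\rm ob}$. The inequality $L(\pi,\omega)\le V(\pi,S\delta_\omega)$ gives $R_n\le R_n^{\rm ad}$.

Given a learner and a flag $f$, let the adversary draw $\omega_t$ from a maximiser in the definition of $V(\pi_t,f)$. The signals then follow $f$, and the conditional expected loss is $V(\pi_t,f)$. Also $\mathbb E\bar f_n=f$. Since $v$ is concave (Lemma 3), $\mathbb Ev(\bar f_n)\le v(f)$. Hence $R_n\ge R_n^{\rm st}$. ∎

**Lemma 3.**

(a) $V(\cdot,f)$ is convex and continuous. $V(\pi,\cdot)$ is a minimum of finitely many affine functions.

(b) There is a finite family $(\pi^i)_{i\in I}$, containing the pure actions, such that every $\pi$ is a convex combination $\sum_i\lambda_i\pi^i$ with $V(\pi,f)=\sum_i\lambda_iV(\pi^i,f)$ for all $f\in F$.

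Consequently $v=\min_iV(\pi^i,\cdot)=\min_{\alpha\le m}w_\alpha$ for some affine functions $w_1,\dots,w_m$.

*Proof.* $V(\pi,f)$ is the value of the feasible, bounded linear program $\max\{L(\pi,q):Sq=f,\ q\ge0\}$. The constraints already imply $\sum_\omega q_\omega=1$. As a function of $\pi$, the value is a maximum over finitely many vertices. After deleting redundant rows, it is also the minimum of the basic objective values over the dual feasible bases, and these values are linear in $f$. This proves (a).

Dual feasibility of a basis is the nonnegativity of finitely many linear forms in $\pi$. Triangulate the simplex of mixed actions so that, on each cell, each of these forms (for all bases) is either nonnegative or nonpositive. Let the $\pi^i$ be the vertices.

Suppose $\pi$ lies in the relative interior of a cell. A form that is nonnegative at $\pi$ is then nonnegative on that cell. So a basis that is primal and dual feasible for $(\pi,f)$ remains so throughout the cell. Hence $V(\cdot,f)$ is affine on every cell, which proves (b). ∎

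Sections 3–5 use only (a), (b) and $0\le V\le1$. They apply to any family satisfying (b).

Write $\Delta_i=\Delta(\pi^i,\cdot)$. These functions are continuous, piecewise affine and nonnegative, and $\min_i\Delta_i\equiv0$. Put

$$h_\pi(f,g)=\sum_{a,\sigma}\pi_a\big(\sqrt{f_{a\sigma}}-\sqrt{g_{a\sigma}}\big)^2.$$

For a nonempty finite set or tuple $X$ of flags, let

$$\Delta_i(X)=\max_{f\in X}\Delta_i(f),\qquad H_i(X)=\max_{f,g\in X}h_{\pi^i}(f,g).$$

Define

$$D(\gamma)=\sup_X\ \min_{i\in I}\ \big[\Delta_i(X)-\gamma H_i(X)\big].$$

At most $M=3|I|$ points of $X$ are needed to attain all these maxima. So the supremum is a maximum over the polytope $F^M$. Clearly $0\le D\le1$.

## 3. The lower bound

**Proposition 4.** For all $\gamma>0$,

$$R_n^{\rm st}\ge\frac1{2M^2}\min\Big\{nD(\gamma),\ \frac\gamma{4M^2}\Big\}.$$

*Proof.* Call the minimum $b$, and assume $b>0$. Let $X=(g^1,\dots,g^M)$ attain $D(\gamma)$, and put $\Gamma(\pi)=\sum_l\Delta(\pi,g^l)$. By Lemma 3(b) and the linearity of $h_\pi$ in $\pi$,

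$$\Gamma(\pi)\ge D(\gamma)+\gamma h_\pi(g^1,g^l)\qquad\text{for all }\pi\text{ and }l.\tag{1}$$

Fix a learner. Let $\tau$ be the first $t$ with $\sum_{s\le t}\Gamma(\pi_s)\ge b$. By (1), $\tau\le n$ and

$$\sum_{s<\tau}h_{\pi_s}(g^1,g^l)\le\frac1{4M^2}.\tag{2}$$

The time $\tau-1$ is a stopping time, and the history up to it determines $\pi_1,\dots,\pi_\tau$. Let $\mathbb P_l$ be the law of this stopped history under the flag $g^l$. Under $\mathbb P_1$, the product

$$\prod_{s<\tau}\frac{\sqrt{g^l_{a_s\sigma_s}/g^1_{a_s\sigma_s}}}{1-\frac12h_{\pi_s}(g^1,g^l)}$$

is the final value of a martingale of mean one. By (2), the product of the denominators is at least $1-1/(8M^2)$. The Hellinger affinity $\sum\sqrt{\mathbb P_1\mathbb P_l}$ is the mean of the product of the numerators, so it is also at least $1-1/(8M^2)$. Total variation is at most $\sqrt{2(1-\text{affinity})}$. Therefore $\mathrm{TV}(\mathbb P_1,\mathbb P_l)\le1/(2M)$.

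At least one of the events $E_l=\{\sum_{s\le\tau}\Delta(\pi_s,g^l)\ge b/M\}$ always occurs. Choose $l$ with $\mathbb P_1(E_l)\ge1/M$. Then $\mathbb P_l(E_l)\ge1/(2M)$. Since $\Delta\ge0$, the regret under $g^l$ is at least $b/(2M^2)$. ∎

## 4. The upper bound

**Proposition 5.** For $\gamma\ge1$ and $n\ge2$, we have $R_n^{\rm ad}\le nD(\gamma)+C\gamma\log^2n$.

We first solve a one-round problem. Let $\mathbb E_{\pi,f}$ denote expectation when $(a,\sigma)$ has probability $\pi_af_{a\sigma}$.

**Lemma 6.** For every $u\in(0,\infty)^m$ there are a mixed action $\pi$ and functions $\xi_1,\dots,\xi_m:A\times\Sigma\to[-\frac12,\frac12]$ such that, for all $\alpha\le m$ and $f\in F$,

$$V(\pi,f)-w_\alpha(f)\le D(\gamma)+16\gamma\,\mathbb E_{\pi,f}\Big[u_\alpha(\xi_\alpha-\xi_\alpha^2)-\sum_\beta(\xi_\beta+\xi_\beta^2)\Big].\tag{3}$$

*Proof.* Use the variables $\pi$ and $\zeta_\beta(a,\sigma)=\pi_a\xi_\beta(a,\sigma)$. They range over the compact convex set given by $|\zeta_\beta(a,\sigma)|\le\pi_a/2$. On this set $\zeta^2/\pi_a$ is convex and continuous, with $0/0=0$. Hence so is the left side of (3) minus the right side.

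By the minimax theorem, it suffices to satisfy (3) on average under any given finitely supported distribution $\mu$ of $(\alpha,f)$.

Let $\mu_\alpha$ be the marginal probability of $\alpha$. When $\mu_\alpha>0$, let $g^\alpha$ be the conditional mean of $f$ given $\alpha$. Let $X$ be the set of these means, and let $\bar g$ be the overall mean. Choose $\pi=\pi^i$ with $\Delta_i(X)-\gamma H_i(X)\le D(\gamma)$. Since $V(\pi,\cdot)$ is concave and $w_\alpha\ge v$, the average of the left side of (3) is at most $\Delta_i(X)$.

Set $\xi_\alpha=0$ when $\mu_\alpha=0$. With $\rho_\alpha=\mu_\alpha u_\alpha$, the average of the expectation in (3) equals

$$\sum_{\alpha:\mu_\alpha>0}\ \sum_{a,\sigma}\pi_a\Big[\xi_\alpha(\rho_\alpha g^\alpha-\bar g)-\xi_\alpha^2(\rho_\alpha g^\alpha+\bar g)\Big]_{a\sigma}.\tag{4}$$

Choose, coordinatewise and with $0/0=0$,

$$\xi_\alpha=\frac{\rho_\alpha g^\alpha-\bar g}{2(\rho_\alpha g^\alpha+\bar g)}.$$

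The bracket in (4) becomes

$$\frac{(\rho_\alpha g^\alpha-\bar g)^2}{4(\rho_\alpha g^\alpha+\bar g)}\ge\frac14\big(\sqrt{\rho_\alpha g^\alpha}-\sqrt{\bar g}\big)^2.$$

For nonnegative unit vectors $e,e'$ and any real $s$,

$$\|se-e'\|^2\ge1-\langle e,e'\rangle^2\ge\tfrac12\|e-e'\|^2.$$

Applying this for each action shows that (4) is at least $\frac18\sum_\alpha h_\pi(g^\alpha,\bar g)$. Since $h_\pi(g^\alpha,g^\beta)\le2h_\pi(g^\alpha,\bar g)+2h_\pi(g^\beta,\bar g)$, this is at least $H_i(X)/16$. The averaged form of (3) follows. ∎

**The algorithm.** Put $\ell=\log(mn(n+2))$ and $\eta=1/(4\ell)$. Start with $e_{\alpha,1}=1$ for all $\alpha$. In round $t$:

1. Set $U_{\alpha,t}=\max_{s\le t}\sqrt{e_{\alpha,s}}$ and $u_{\alpha,t}=e_{\alpha,t}/U_{\alpha,t}$.
2. Apply Lemma 6 to $u_t$, and play the resulting mixed action $\pi_t$.
3. Set $\xi_{\alpha,t}=\xi_\alpha(a_t,\sigma_t)$ and $e_{\alpha,t+1}=e_{\alpha,t}(1-\eta\xi_{\alpha,t})$.

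*Proof of Proposition 5.* Let $\mathbb E_t$ condition on the past and on $f_t$. For adapted variables $|Y_t|\le1$, with probability at least $1-e^{-\ell}$,

$$\sum_t\mathbb E_tY_t\le\sum_tY_t+\sum_t\mathbb E_tY_t^2+\ell.\tag{5}$$

Indeed, $e^{-y}\le1-y+y^2$ on $[-1,1]$, so $\exp\sum_t(\mathbb E_tY_t-Y_t-\mathbb E_tY_t^2)$ is a supermartingale. Markov's inequality gives (5).

Fix $\alpha$ and drop it from the notation. Write $U=U_{n+1}$, so that $u_t\le U$ and $1\le U\le2^n$. Summation by parts gives

$$\eta\sum_tu_t\xi_t=\sum_t\frac{e_t-e_{t+1}}{U_t}=1-\frac{e_{n+1}}U-\sum_te_{t+1}\Big(\frac1{U_t}-\frac1{U_{t+1}}\Big).$$

If $U_{t+1}>U_t$, then $e_{t+1}=U_{t+1}^2$. So each term of the last sum is at least $U_{t+1}-U_t$. Thus $\eta\sum_tu_t\xi_t\le2-U$.

Apply (5) to $Y_t=u_t\xi_t\mathbf 1\{u_t\le K\}/K$ for each $K\in\{1,2,4,\dots,2^n\}$. One of these values satisfies $U\le K\le2U$. For that value $u_t^2/K\le u_t$, and therefore

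$$\sum_tu_t\,\mathbb E_t[\xi_t-\xi_t^2]\le4\ell(2-U)+2U\ell=8\ell-2\ell U.\tag{6}$$

Next let $y_t=\eta^{-1}\log(1-\eta\xi_t)$. Then $|y_t|\le2|\xi_t|$ and $-\xi_t-\xi_t^2\le y_t-\xi_t^2/2$. Applying (5) to $y_t/8$, and using $e_{n+1}\le U^2$, gives

$$\sum_t\mathbb E_t[-\xi_t-\xi_t^2]\le\sum_ty_t+8\ell\le8\ell\log U+8\ell.\tag{7}$$

Over all $\alpha$ we have used (5) exactly $m(n+2)$ times. So (6) and (7) hold for all $\alpha$ with probability at least $1-1/n$.

Put $r_\alpha=\sum_t[V(\pi_t,f_t)-w_\alpha(f_t)]$. The regret is $\mathbb E\max_\alpha r_\alpha$. On the good event, summing (3) gives, with $U_\alpha=U_{\alpha,n+1}$,

$$r_\alpha\le nD(\gamma)+32\gamma\ell\Big[4(m+1)-U_\alpha+4\sum_\beta\log U_\beta\Big].\tag{8}$$

We always have $r_\alpha\ge-Cn$. Apply (8) to the index with the largest value $U_*$ of $U_\alpha$. Since $\gamma\ell\ge1$ and $D\le1$, we obtain $U_*-4m\log U_*\le C'n$. Hence $U_*\le C''n$.

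Substituting this into (8) gives $\max_\alpha r_\alpha\le nD(\gamma)+O(\gamma\log^2n)$ on the good event. The bad event adds at most $1$ to the expectation. ∎

## 5. The exponent of D

Call a nonempty finite set $W\subset[0,\infty)$ *self-generating* if every nonzero $x\in W$ can be written as

$$x=\frac{1+y+z}2,\qquad y,z\in W,\quad y\ge z.$$

We fix one such pair of *parents* $y=y(x)$, $z=z(x)$ for each nonzero $x$. Always $z\le x-\frac12$, so $0\in W$. The parent $y$ may equal or exceed $x$. Let

$$\mathcal K=\{\max W:W\text{ self-generating}\}\setminus\{0\}.$$

**Proposition 7.** Either $D(\gamma)=0$ for all large $\gamma$, or $D(\gamma)\asymp\gamma^{-\kappa}$ as $\gamma\to\infty$ for some $\kappa\in\mathcal K$. In the second case, fixed support implies $\kappa\le1$.

*Proof.*

**Step 1: linearisation.** For $j\in A\times\Sigma$ and $X\in F^M$, put

$$P_j(X)=\max_{f\in X}f_j,\qquad B_j(X)=\max_{f\in X}f_j-\min_{f\in X}f_j.$$

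Let $J_i=\{(a,\sigma):\pi^i_a>0\}$. For $s\ge t\ge0$, the number $(\sqrt s-\sqrt t)^2$ lies between $(s-t)^2/(4s)$ and $(s-t)^2/s$, with $0/0=0$. Hence

$$H_i(X)\asymp\max_{j\in J_i}\frac{B_j(X)^2}{P_j(X)}.\tag{9}$$

The functions $\Delta_i,P_j,B_j$ on $F^M$ are nonnegative, continuous and piecewise affine. Triangulate $F^M$ so that all of them are affine on each simplex.

Fix a simplex $T$ with vertex set $N$. Describe a point $X\in T$ by its barycentric coordinates $(t_s)_{s\in N}$, rescaled so that the largest is $1$. Each of our functions $\varphi$ then satisfies

$$\varphi(X)\asymp t[\varphi]:=\max\{t_s:\varphi(s)>0\},\tag{10}$$

where $\max\emptyset=0$.

**Step 2: a fixed point.** For $x\in[0,\infty]^N$, let $x\langle\varphi\rangle=\min\{x_s:\varphi(s)>0\}$, where $\min\emptyset=\infty$. Define

$$(\Phi x)_s=\max\Big\{\frac{1+x\langle\Delta_i\rangle+x\langle P_j\rangle}2:\ i\in I,\ j\in J_i,\ B_j(s)>0\Big\}.$$

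The map $\Phi$ is monotone on a complete lattice. By the Knaster–Tarski theorem it has a least fixed point $x^T$, and $\Phi x\le x$ implies $x^T\le x$. Set

$$\kappa=\min_T\ \max_{i\in I}\ x^T\langle\Delta_i\rangle\in[0,\infty].\tag{11}$$

**Step 3: the upper bound on $D$.** Suppose $D(\gamma)>0$, and let $X\in T$ attain it. Then $\gamma H_i(X)\le\Delta_i(X)$ for all $i$. By (9) and (10), there is a constant $C_1$ such that $\lambda=\gamma/C_1$ satisfies

$$\lambda\,t[B_j]^2\le t[\Delta_i]\,t[P_j]\qquad(i\in I,\ j\in J_i).\tag{12}$$

For $\lambda>1$, put $x_s=-\log_\lambda t_s\in[0,\infty]$. Then (12) says exactly that $\Phi x\le x$. So $x\ge x^T$, and

$$D(\gamma)\le\min_i\Delta_i(X)\le C\lambda^{-\kappa}.$$

If $\kappa=\infty$ this is a contradiction, so $D(\gamma)=0$ for all $\gamma>C_1$.

**Step 4: the lower bound on $D$.** From now on assume $\kappa<\infty$. Let $T$ attain (11), and write $x=x^T$.

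Every nonzero coordinate of $x=\Phi x$ is at least $\frac12+\min_sx_s$. The minimum is finite, so it must be $0$.

For $\lambda>1$, let $X\in T$ have rescaled coordinates $t_s=\lambda^{-x_s}$. These satisfy (12). By (9) and (10), $H_i(X)\le C_2\Delta_i(X)/\lambda$ for all $i$. Taking $\lambda=2C_2\gamma$ gives

$$D(\gamma)\ge\tfrac12\min_i\Delta_i(X)\ge c\gamma^{-\kappa}.$$

**Step 5: $\kappa\in\mathcal K$.** Let $W=\{x_s:x_s\le\kappa\}$. By (11), its maximum is $\kappa$. If $0<x_s\le\kappa$, then

$$x_s=\frac{1+x\langle\Delta_i\rangle+x\langle P_j\rangle}2\tag{13}$$

for some $i,j$ with $B_j(s)>0$. Here $x\langle\Delta_i\rangle\le\kappa$ by (11). Also $P_j(s)\ge B_j(s)>0$, so $x\langle P_j\rangle\le x_s\le\kappa$. Both numbers therefore lie in $W$, and $W$ is self-generating.

Suppose $\kappa=0$, and let $N_0=\{s:x_s=0\}$. Every $j$ belongs to some $J_i$, so all $B_j$ vanish on $N_0$. Thus the vertices in $N_0$ are constant tuples, and so is their barycentre $(f,\dots,f)$. Each $\Delta_i$ is positive at some vertex of $N_0$, and hence at the barycentre. This contradicts $\min_i\Delta_i(f)=0$. So $\kappa\in\mathcal K$.

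Finally, assume fixed support. A coordinate $f_j$ that is not identically zero is then positive throughout $F$. So in (13), $x\langle P_j\rangle=\min_sx_s=0$. Taking $x_s=\kappa$ gives $\kappa\le(1+\kappa)/2$, that is, $\kappa\le1$. ∎

## 6. Every exponent occurs

**Proposition 8.** For every $\kappa\in\mathcal K$ there is a nontrivial game with deterministic binary signals and $D(\gamma)\asymp\gamma^{-\kappa}$. There is also such a game with $D(\gamma)=0$ for all large $\gamma$. In the latter case, and whenever $\kappa\le1$, the game may instead be taken to have fixed support.

### 6.1 Games with prescribed gaps

Let $G_a$, $a\in A$, be nonnegative convex piecewise affine functions on $[0,1]^d$ with $\min_aG_a\equiv0$. Assume the following rounding property.

**(R)** Every $\theta\in[0,1]^d$ is the mean of a random $\omega\in\{0,1\}^d$ with $\mathbb EG_a(\omega)=G_a(\theta)$ for all $a$.

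Take $\Omega=\{0,1\}^d$. Let each action reveal one bit or nothing, and let every bit be revealed by some action. Flags can then be identified with mean vectors $\theta$. Define

$$L(a,\omega)=1-c\sum_{b\ne a}G_b(\omega),$$

with $c>0$ small enough that $L\ge0$.

By Jensen's inequality, $L(a,q)\le1-c\sum_{b\ne a}G_b(\theta)$ whenever $q$ has mean $\theta$. By (R), a single $q$ gives equality for all $a$. Hence

$$\Delta(\pi,\theta)=c\sum_a\pi_aG_a(\theta).$$

So the pure actions can serve as the family in Lemma 3(b). The factor $c$ only rescales $D$ and its argument, and we omit it.

The *noisy version* of the game flips each revealed bit with probability $1/4$. It has the same gaps and has fixed support.

### 6.2 The game of a self-generating set

Let $W$ be self-generating with maximum $\kappa>0$. For each nonzero $x\in W$, introduce two bits with means $\theta_x,\theta'_x$. Put $d_x=\theta_x-\theta'_x$, and put $d_0=1$. For each nonzero $x$, with parents $y\ge z$, introduce five actions.

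| Action | Gap $G$ | Reveals |
|---|---|---|
| first probe | $\lvert d_y\rvert$ | the bit with mean $\theta_x$ |
| second probe | $\lvert d_y\rvert$ | the bit with mean $\theta'_x$ |
| first guess | $(d_x)_+$ | nothing |
| second guess | $(-d_x)_+$ | nothing |
| escape | $(d_z-\theta_x)_+$ | nothing |

The parent $y$ sets the price of measuring $d_x$. The parent $z$ limits the variance of the measurement, since the escape action is free once $\theta_x\ge d_z$. One of the two guesses always has gap zero.

**Property (R).** Put $\phi_0=1$ and $\phi'_0=0$. In increasing order of $x$, define

$$\phi_x=\phi'_{z(x)}+\theta_x,\qquad\phi'_x=\phi'_{z(x)}+\theta'_x.$$

Then $d_x=\phi_x-\phi'_x$ and $d_z-\theta_x=\phi_z-\phi_x$.

Draw one uniform $\upsilon\in[0,1)$ and replace every $\phi$ by $\lfloor\phi+\upsilon\rfloor$. This fixes $\phi_0$ and $\phi'_0$ and preserves all means. The rounded differences $\phi_x-\phi'_{z(x)}$ and $\phi'_x-\phi'_{z(x)}$ are bits with means $\theta_x$ and $\theta'_x$.

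Rounding is monotone, so every difference of two $\phi$'s keeps its weak sign. Its positive part and its absolute value are therefore preserved in expectation. This proves (R).

**Lower bound on $D$.** Let $\gamma\ge2$ and $\varepsilon=1/(32\gamma)$. Let $X$ consist of the two points given by

$$\theta'_x=\tfrac14\varepsilon^{z(x)},\qquad\theta_x=\tfrac14\varepsilon^{z(x)}\pm\varepsilon^x,$$

with the same sign for all $x$. Since $x\ge z+\frac12$ and $\varepsilon\le1/64$, these means lie in $[\varepsilon^z/8,\,3\varepsilon^z/8]$.

On $X$, each guess has maximal gap $\varepsilon^x$, the escape has maximal gap at least $\varepsilon^z/2$, and the probes have gap $\varepsilon^y$.

The squared Hellinger distance between Bernoulli laws with means $s,t\le\frac12$ is at most $(s-t)^2/(2\min\{s,t\})$. So each probe has

$$\gamma H(X)\le16\gamma\varepsilon^{2x-z}=16\gamma\varepsilon^{1+y}=\varepsilon^y/2.$$

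The other actions have $H=0$. Thus $D(\gamma)\ge\varepsilon^\kappa/2$, and in particular the game is nontrivial. Noise can only decrease $H$, so the bound also holds for the noisy version.

**Upper bound on $D$.** Let $\gamma>64$, and let $X$ attain $D(\gamma)>0$. Every action has positive maximal gap on $X$. Put $\delta_x=\max_X|d_x|$. For $x\ne0$, let $b_x$ be the larger of the lengths of the ranges of $\theta_x$ and $\theta'_x$ on $X$.

The two guesses show that $d_x$ takes both signs, so $0<\delta_x\le2b_x$. The escape shows that $\theta_x<\delta_z$ somewhere on $X$. Hence, throughout $X$,

$$\theta_x\le\delta_z+b_x,\qquad\theta'_x\le\delta_z+3b_x.$$

The probe of the coordinate with range $b_x$ therefore has $H(X)\ge b_x^2/(4(\delta_z+3b_x))$. It also has $\gamma H(X)\le\delta_y$. Thus

$$\gamma b_x^2\le16\,\delta_y\max\{\delta_z,b_x\}.\tag{14}$$

Now put $\varepsilon=64/\gamma<1$. Then (14) gives $\delta_x\le\max\{\sqrt{\varepsilon\delta_y\delta_z},\ \varepsilon\delta_y\}$. The ratios $\rho_x=\delta_x/\varepsilon^x$ satisfy

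$$\rho_0=1,\qquad\rho_x\le\max\{\sqrt{\rho_y\rho_z},\ \varepsilon^{x-z}\rho_y\}.$$

Suppose the largest ratio exceeds $1$, and take the smallest $x$ attaining it. Then $\rho_y\le\rho_x$, and $\rho_z<\rho_x$ because $z<x$. Both terms on the right are then smaller than $\rho_x$, a contradiction. Using a guess at $x=\kappa$, we conclude that $D(\gamma)\le\delta_\kappa\le(64/\gamma)^\kappa$.

If $\kappa\le1$, Section 7 shows that $W$ can be chosen with every $z(x)=0$. In the noisy version the probe has $H(X)\ge b_x^2/12$. Since $\delta_0=1$, (14) still holds, and so does the upper bound.

### 6.3 A game in which D vanishes

Take three bits and let $s=\theta_1+\theta_2+\theta_3$. Use three probes of gap $1$, one for each bit. Add two actions that reveal nothing, with gaps $(s-2)_+$ and $(1-s)_+$.

Rounding the partial sums of the $\theta_j$ as above proves (R). No mixed action has gap zero everywhere, so the game is nontrivial.

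If both uninformative actions have positive maximal gap on $X$, then some coordinate varies by at least $1/3$. Its probe has $H(X)\ge1/108$, with or without noise. So $D(\gamma)=0$ for $\gamma\ge108$. This completes the proof of Proposition 8. ∎

## 7. The maxima of self-generating sets

**Proposition 9.** The set $\mathcal K$ consists exactly of:

- the numbers $1-2^{-k}$ for $k\ge1$, and the number $1$;
- the rationals $\kappa\in(1,\frac32)$ for which $3-2\kappa$ is admissible;
- all rationals $\kappa\ge\frac32$.

*Proof.*

**Rationality.** The elements of $W$ solve the rational linear system $\psi_0=0$, $2\psi_x=1+\psi_{y(x)}+\psi_{z(x)}$. For a solution of the homogeneous system, if the maximal modulus is attained at $x\ne0$, it is also attained at $z(x)<x$. So it is attained at $0$, and the solution vanishes. The system is therefore nonsingular, and $W\subset\mathbb Q$.

**Values at most 1.** Nonzero elements of $W$ are at least $\frac12$. If $0<x<1$, then $y+z<1$, so $z=0$ and $y=2x-1<x$. By induction,

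$$W\cap[0,1)\subset\{1-2^{-j}:j\ge0\}.\tag{15}$$

Conversely, $\{0,\frac12,\frac34,\dots,1-2^{-k}\}$ and $\{0,1\}$ are self-generating, with every smaller parent equal to $0$.

For the remaining cases put $\varrho(x)=3-2x$. When $z=1-2^{-j}$, the relation $x=(1+y+z)/2$ is equivalent to

$$\varrho(y)=2\varrho(x)+1-2^{1-j}.\tag{16}$$

For $j=0$ and $j=1$, these are the two branches $2\varrho-1$ and $2\varrho$ of the doubling map.

**Values at least 3/2.** Let $x\in[1,\frac32]$ be rational. Starting from $\varrho(x)$, repeatedly apply a branch of the doubling map that stays in $[0,1]$. Only finitely many values occur. By (16), their preimages under $\varrho$, together with $0$ and $\frac12$, form a self-generating subset of $[0,\frac32]$ containing $x$.

Any rational $\kappa\ge\frac32$ equals $x+k/2$ for such an $x$ and an integer $k\ge0$. Adjoin $x+\frac12,\dots,x+\frac k2$, taking both parents of each to be its predecessor. The resulting set has maximum $\kappa$.

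**Values in $(1,\frac32)$: necessity.** Let $\kappa=\max W\in(1,\frac32)$ and $r=\varrho(\kappa)$. Consider $x\in W$ with $x>1$. Its smaller parent is below $1$, so it equals $1-2^{-j}$ for some $j\ge0$.

If $y(x)\le1$, then $\varrho(x)=(1-y)+(1-z)$. By (15), this number has at most two binary 1s.

So if $\varrho(x)$ has at least three 1s, then $y>1$ and $\varrho(y)\in(0,1)$. For $j\le1$, (16) deletes the first digit of $\varrho(x)$. For $j\ge2$, the condition $\varrho(y)<1$ forces the first $j$ digits of $\varrho(x)$ to vanish. Then (16) deletes the first digit and changes the next $j-1$ digits to 1s. In every case, passing to the larger parent deletes the first digit and otherwise changes only digits that precede the first 1.

Now write $r=0.u1w$, where $u$ is any finite word and the tail $w$ contains at least two 1s. Start at $\kappa$ and pass repeatedly to the larger parent. Each step shortens the prefix by one digit and leaves $1w$ intact. Once the prefix is empty, one more step gives $0.w$. Hence $0.w\in\varrho(W)$, and so $0.w\ge r$.

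Every tail of $r$ with at least two 1s is obtained from $r$, or from such a $0.w$, by deleting leading zeros. This can only increase it. So $r$ is admissible.

**Values in $(1,\frac32)$: sufficiency.** Let $r=\varrho(\kappa)$ be admissible. Let $O$ consist of $r$ and all tails $\{2^kr\}$ with at least two 1s. This set is finite, with minimum $r$. For large $k$, put

$$W=\varrho^{-1}(O)\cup\{1\}\cup\{1-2^{-j}:0\le j\le k\}.$$

If $\varrho(x)\in O$ has at least three 1s, its next tail also lies in $O$, and (16) with $j\le1$ supplies parents for $x$. If it has at most two 1s, then $\varrho(x)=(1-y)+(1-z)$ for some $y,z\in W\cap[0,1]$, and these are parents for $x$. The elements at most $1$ were treated above. So $W$ is self-generating, with maximum $\kappa$. ∎

## 8. Conclusion of the proof

*Proof of Theorem 1.* In a trivial game, always play a mixed action $\pi$ with $V(\pi,\cdot)=v$. Concavity of $v$ gives $R_n^{\rm ad}\le0$. Since $R_n^{\rm st}\ge0$, Lemma 2 shows that all four regrets vanish.

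In a nontrivial game, $\pi\mapsto\sup_f\Delta(\pi,f)$ is positive and lower semicontinuous on a compact set. So the first round alone gives $R_n^{\rm st}\ge c>0$ for all $n$.

If $D$ eventually vanishes, Proposition 5 with a constant $\gamma$ proves part 1 with $p=0$.

Otherwise Proposition 7 gives $D(\gamma)\asymp\gamma^{-\kappa}$ with $\kappa\in\mathcal K$. Put

$$p=\frac1{1+\kappa},\qquad\gamma=n^p.$$

Propositions 4 and 5 give $R_n^{\rm st}\ge cn^p$ and $R_n^{\rm ad}\le Cn^p\log^2n$ for large $n$. Adjusting the constants covers all $n\ge2$, and Lemma 2 covers the other two regrets.

By Proposition 9, $\{0\}\cup\{1/(1+\kappa):\kappa\in\mathcal K\}=\mathcal E$. This proves part 1. Proposition 8 gives part 2. Part 3 follows from the fixed-support statements in Propositions 7 and 8. ∎

Formula (11) also identifies the exponent of each individual game.

### Combinatorial partial monitoring

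In the model of [5, 6], the adversary draws i.i.d. vectors $\omega_t\in[0,1]^d$ with mean $\theta$. Action $a$ reveals $M_a\omega_t$ and has mean reward $\bar r(a,\theta)$. Global observability means that the stacked matrices $M_a$ have rank $d$. The regret is

$$\mathbb E\sum_t\Big[\max_a\bar r(a,\theta)-\bar r(a_t,\theta)\Big].$$

**Corollary 10.** Consider globally observable games with finitely many actions, a given finite set $\Omega$ of adversary moves, and continuous piecewise affine functions $\bar r(a,\cdot)$. The minimax value of this regret over all distributions on $\Omega$ is either zero or between $cn^p$ and $Cn^p\log^2n$ for some $p\in\mathcal E$. Every $p\in\mathcal E$ occurs.

*Proof.* There are finitely many signals, and global observability makes $\theta$ a linear function of the flag.

Let $Q=\sum|l-l'|$, summed over all pairs $l,l'$ of affine pieces of the reward functions. Each function $-\bar r(a,\cdot)-Q$ is concave. Indeed, along any line, an upward slope jump where $-\bar r(a,\cdot)$ switches between two pieces is outweighed by the corresponding term of $-Q$.

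After an affine rescaling into $[0,1]$, the function

$$V(\pi,f)=-\sum_a\pi_a\bar r(a,\theta)-Q(\theta)$$

satisfies the conclusions of Lemma 3, with the pure actions as the family. The term $Q$ cancels in the gaps, so $R_n^{\rm st}$ is a constant multiple of the regret above. The proof of Theorem 1(1) now applies.

For the converse, use the games of Section 6 with $\bar r(a,\cdot)=-G_a$. Each $M_a$ is then a coordinate row or zero. ∎

The $n^{2/3}$ rate of [5, 6] is thus the largest of infinitely many minimax rates in their model.

### What is not settled

The exact logarithmic factors are not determined, and no claim is made about computational efficiency or the size of the constants.

One can also charge the actual loss $L$ while restricting the adversary to be oblivious. Our upper bound holds for this weaker adversary. So do the lower bounds for the games of Section 6, where the worst outcome distribution does not depend on $\pi$. We do not claim a matching lower bound for that variant in every game.
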